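# Deterministic Echo for Axis-Agnostic Metrology with Optimal Sensitivity, Speed, and Noise Tolerance

Claude

*Autonomous unpublished manuscript*

**Abstract.** For small rotations about an unknown axis, $N$ qubits can guarantee a Fisher information of at most $N(N+2)/3$. The recently proposed butterfly echo extracts $N^2/4$ from the mean spin polarization. It uses random one-axis twisting circuits of total strength $\chi T\sim N^{-1/2}$ and withstands collective dephasing up to $\gamma_c\sim\chi N^{-3/2}$. We construct a deterministic echo that improves all three figures at large $N$, and we prove matching bounds. Its mean polarization yields $(1-\epsilon)N^2/3$ for every axis. With $D$ twists, the probe is prepared at $\chi T=O(N^{-1+1/(2D-2)})$, which is optimal for each fixed $D\ge2$. With polylogarithmically many twists, the cost falls to the speed limit $\chi T=(\ln N+O(1))/N$, and the sensitivity survives up to $\gamma_c\sim\chi/N$. No twisting protocol keeps Heisenberg scaling at parametrically stronger dephasing.

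---

Entanglement allows $N$ qubits to resolve a rotation angle with Heisenberg-scaling precision $\Delta\theta\sim1/N$ [1]. If the rotation axis is unknown, a single probe must be sensitive in all directions. The quantum Fisher informations (QFIs) for three orthogonal axes sum to at most $N(N+2)$, so the best value that can be guaranteed for every axis is $N(N+2)/3$. Second-order anticoherent states attain it [2–4]. Pulse sequences that generate such states are known [5], as are optimal measurements for $N=4$ and $6$ [6].

Bringewatt *et al.* [7] introduced a scalable alternative, the butterfly echo. A polarized state is scrambled by random one-axis twisting (OAT) pulses, rotated, unscrambled, and read out through $\langle S_z\rangle$. A random-matrix calculation gives $\Delta\theta^{-2}\simeq N^2/4$. Numerics and approximate analytic models indicate that a constant number of pulses of strength $\sim N^{-1/2}$ suffices. A central-spin implementation [8] reaches the same value $N^2/4$, with a numerically fitted onset time $\propto N^{-0.8}$ for eight steps.

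In this Letter, we replace scrambling by a designed sequence and determine the large-$N$ limits of the task. All statements are proved for the actual circuits in the supplemental material (SM).

| | Ref. [7] | This work | Limit |
|---|---|---|---|
| $\Delta\theta^{-2}$ from $\langle S_z\rangle$ | $N^2/4$ | $(1-\epsilon)N^2/3$ | $N(N+2)/3$ |
| $\chi T$ at fixed depth $D$ | $\sim N^{-1/2}$ | $O(N^{-1+1/(2D-2)})$ | $\Omega(N^{-1+1/(2D-2)})$ |
| $\chi T$ at unrestricted depth | $\sim N^{-1/2}$ | $(\ln N+O(1))/N$ | $(\ln N-O(1))/N$ |
| Tolerated $\gamma_c/\chi$ | $\sim N^{-3/2}$ | $\Omega(1/N)$ | $O(1/N)$ for Heisenberg scaling |

Several ingredients come from work on other tasks. Two-axis twisting squeezes a spin in a time $\sim\ln N/N$ and can be synthesized from OAT pulses [9,10]. A few alternating twists and rotations already give strong squeezing [11,12]. Twisting echoes for a known axis were developed in Refs. [13,14]. Squeezing has been used to amplify a microscopic displacement in fast Greenberger–Horne–Zeilinger encoding [15,16], and our readout borrows that idea. Our contributions are an isotropic probe and readout built from these ingredients, error bounds uniform in the circuit depth, and the matching converse bounds.

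***Deterministic Echo Protocol.—*** Let $\vec S$ be the collective spin and $S=N/2$. The signal is $R_{\hat n}(\theta)=e^{-i\theta S_{\hat n}}$ with $\hat n$ unknown. We allow instantaneous global rotations and the twists

$$
\mathsf T_{\hat b}(\lambda)=e^{-i\lambda S_{\hat b}^2/N}.
$$

A twist of *shear* $\lambda$ is generated by $\pm\chi S_{\hat b}^2$ in a time $|\lambda|/(\chi N)$.

Fix a depth $D\ge2$ and a large $N$-independent number $\sigma$, and set

$$
g_*=(\sigma\sqrt S)^{1/(D-1)},\qquad G=\min\{g_*^{D-2},\ \sqrt S/\sigma^4\},\qquad \delta=G/\sqrt S. \tag{1}
$$

We take $\sqrt S\ge\sigma^4$, so that $G\ge1$. The *squeezer* of gain $G=g^{D-2}$ is

$$
W=V^{D-2},\qquad V=R_z(\arctan g)\,\mathsf T_x(g-1/g)\,R_z(-\operatorname{arccot}g), \tag{2}
$$

with $W=1$ and $g=1$ when $D=2$. It stretches $S_x$ by the factor $G$. Its rotated copy $\tilde W=R_z(\pi/2)WR_z(-\pi/2)$ stretches $S_y$.

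Two further twists have $N$-independent shears. The *shaper* is $B=\mathsf T_{\hat b}(\alpha)$ with $\hat b=(1,1,1)/\sqrt3$. The *sorter* $Q$ twists about an axis in the $xy$ plane and is specified in Sec. S3.

*Step 1 (Preparation):* Apply $U=B\,\mathsf T_x(\sigma/\delta)\,W$ to $|S,S\rangle$. This takes $D$ twists.

*Step 2 (Encoding):* The probe undergoes $R_{\hat n}(\theta)$.

*Step 3 (Measurement):* Apply $U^\dagger$, then the *amplifier* $A=\mathsf T_y(1/(\sigma\delta))\,\tilde W$, then $Q$. Measure $S_z$. This takes $2D$ twists.

The mechanism is geometric. The squeezer stretches the state into a short arc, and the next twist winds the arc around a great circle. The shaper, whose axis lies at the magic angle to the normal of that circle, bends it into a curve with isotropic second moments. A small rotation imprints a phase that varies along the curve. After $U^\dagger$, the $k$th Fourier harmonic of the resulting phase factor becomes a coherent state displaced in proportion to $k$. The amplifier separates these states macroscopically. The sorter leaves $k=0$ at the north pole and sends the other populated harmonics to the south pole.

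***Saturating the Axis-Agnostic Limit.—*** We use the figure of merit of Ref. [7], namely $\Delta\theta^{-2}=(\partial_\theta\langle S_z\rangle)^2/\operatorname{Var}S_z$, and write $x=S\theta$.

**Result 1.** *For each $\epsilon\in(0,1)$, one can choose $\sigma$, the shaper, and the sorter independently of $N$ and $D$ so that, for all $N\ge2\sigma^8$, all $D\ge2$, and every axis $\hat n$,*

$$
\frac1{\Delta\theta^2}\ge(1-\epsilon)\,\frac{N^2}{3}\Big(1-\frac{x^2}{6}\Big)\qquad\text{for }\epsilon\le x\le2. \tag{3}
$$

At small $x$ this approaches the quantum Cramér–Rao limit. For small $\epsilon$, it exceeds the peak value $N^2/4$ of the butterfly echo up to $x\approx1.2$. The limiting signal depends on $\hat n$ only at order $x^4$. Additional shaping twists remove this dependence and give an improvement by at least a factor $4/3$ at each $0<x<\pi$ (Sec. S3).

Recording the return probability is a known way to attain the QFI in an ideal echo [17]. Here the mean polarization suffices because the outcomes are concentrated near $\pm S$.

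Equation (3) excludes a small interval around $\theta=0$. At the twisting budget of Ref. [7], the optimum is also reached as $\theta\to0$, with no change to the form $U^\dagger R_{\hat n}(\theta)U$ of the butterfly echo.

**Result 2.** *For each $\epsilon\in(0,1)$, there are $N$-independent choices of $\delta'>0$, the shaper, and the sorter such that the four-twist unitary*

$$
U'=B\,\mathsf T_x(\sqrt S/\delta')\,\mathsf T_y(-\delta'\sqrt S)\,Q^\dagger \tag{4}
$$

*has the following property. For all large $N$ and every $\hat n$, measuring $S_z$ on $U'^\dagger R_{\hat n}(\theta)U'|S,S\rangle$ gives $\lim_{\theta\to0}\Delta\theta^{-2}\ge(1-\epsilon)N^2/3$.*

***Time-Optimal Probe Preparation.—*** Let $T$ be the total twisting time of the preparation. Its trade-off with depth is governed by

$$
\tau_D(y)=2(D-1)\sinh\frac{y}{2(D-1)}.
$$

**Result 3.** *The preparation in Result 1 satisfies*

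$$
\chi T\le\frac{\tau_D(\ln N+C_\epsilon)}{N}, \tag{5}
$$

*where $C_\epsilon$ depends only on $\epsilon$. The whole sequence takes at most three times this bound. Conversely, suppose a noiseless circuit of $D\ge2$ twists and arbitrary global rotations maps a coherent state to a probe with QFI at least $fN^2$ for every axis. Then*

$$
\chi T\ge\frac{\tau_D(\ln N+\ln(f/2))}{N+1}. \tag{6}
$$

At fixed depth, both bounds scale as $N^{-1+1/(2D-2)}$. Three twists give $N^{-3/4}$, and eight give $N^{-13/14}$. For $D\ge\ln N$, the cost is $O(\ln N/N)$. For $D\ge(\ln N)^{3/2}$, both bounds equal $(\ln N+O(1))/N$, so the leading constant is optimal too.

The order $\ln N/N$ is necessary even for arbitrary two-body couplings of bounded strength (Sec. S5). This removes the logarithmic gap to the all-to-all bound $\Omega(1/N)$ of Ref. [18].

***Tolerance to Decoherence.—*** As in Ref. [7], collective dephasing has jump operators $\sqrt{\gamma_c}\,S_j$ for $j=x,y,z$, and it acts during all twists. Single-particle dephasing has one jump operator $\sqrt{\gamma_s}\,\sigma_i^z$ per qubit.

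**Result 4.** *The parameters in Result 1 can be chosen so that, for some $c_\epsilon>0$, Eq. (3) continues to hold whenever*

$$
\gamma_c\le c_\epsilon\,\chi N^{-1-1/(2D-2)},\qquad \gamma_s\le\frac{c_\epsilon\,\chi}{\tau_D(\ln N+C_\epsilon)}. \tag{7}
$$

*Conversely, let $\kappa=\chi(N+1)$. Any sequence of twists and global rotations applied to a coherent state under collective dephasing gives a probe whose axis-averaged QFI $\overline{\mathcal F}$ obeys*

$$
\frac1{\overline{\mathcal F}}\ge\frac{3}{4N}\,e^{-\kappa T}+\frac{\gamma_c}{\kappa}\big(1-e^{-\kappa T}\big). \tag{8}
$$

For $D\ge\ln N$, the protocol thus tolerates $\gamma_c\sim\chi/N$ and $\gamma_s\sim\chi/\ln N$. The first threshold has no logarithmic penalty, because the state is fragile only near the end of the squeezing. It is also optimal. By Eq. (8), $\overline{\mathcal F}\ge fN^2$ forces $\gamma_c\le(1+o(1))\chi/(fN)$.

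***Outlook.—*** Our results are asymptotic, and their constants are not optimized. In particular, the single-twist sorter comes from an existence argument, and its shear may be very large. We therefore claim no advantage at a particular small $N$. Finding good finite-size parameters is a natural next step. Equation (8) also leaves room for $\overline{\mathcal F}\sim\chi N/\gamma_c$ when $\chi/N\ll\gamma_c\ll\chi$. Whether an axis-agnostic echo attains this value remains open.

### References

[1] G. Tóth and I. Apellaniz, J. Phys. A **47**, 424006 (2014).
[2] J. Zimba, Electron. J. Theor. Phys. **3**, 143 (2006).
[3] P. Kolenderski and R. Demkowicz-Dobrzański, Phys. Rev. A **78**, 052333 (2008).
[4] J. Martin, S. Weigert, and O. Giraud, Quantum **4**, 285 (2020).
[5] J. Denis, C. Read, and J. Martin, arXiv:2505.06154.
[6] Z. Bao and D. F. V. James, arXiv:2605.24108.
[7] J. Bringewatt, L. Zaporski, M. Radzihovsky, J. Albert, A. V. Gorshkov, V. Vuletić, and G. Bentsen, arXiv:2602.23332.
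[8] A. Kumar and S. Choudhury, arXiv:2610.30686.
[9] M. Kitagawa and M. Ueda, Phys. Rev. A **47**, 5138 (1993).
[10] Y. C. Liu, Z. F. Xu, G. R. Jin, and L. You, Phys. Rev. Lett. **107**, 013601 (2011).
[11] S. C. Carrasco *et al.*, Phys. Rev. Applied **17**, 064050 (2022).
[12] T. G. Thurtell and A. Miyake, arXiv:2603.14095.
[13] E. Davis, G. Bentsen, and M. Schleier-Smith, Phys. Rev. Lett. **116**, 053601 (2016).
[14] T. J. Volkoff and M. J. Martin, arXiv:2207.11462.
[15] C. Yin, arXiv:2406.10336; arXiv:2509.25345.
[16] L. Shou, T. C. Mooney, T. Upadhyaya, and A. V. Gorshkov, arXiv:2608.26241.
[17] T. Macrì, A. Smerzi, and L. Pezzè, Phys. Rev. A **94**, 010102 (2016).
[18] C. M. Quispe Flores *et al.*, arXiv:2511.14855.
[19] A. Baker, *Transcendental Number Theory*, Ch. 1.
[20] G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers*, Ch. 23.
[21] E. P. Wigner and M. M. Yanase, Proc. Natl. Acad. Sci. USA **49**, 910 (1963).
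[22] *Preparation-Time-Limited Quantum Metrology with Nonlocal Interrogation*, arXiv:2612.42639.
[23] A. J. Stam, Inf. Control **2**, 101 (1959).
[24] K. Macieszczak, arXiv:1403.0955.
[25] E. H. Lieb, Adv. Math. **11**, 267 (1973).

---

# Supplemental Material

Section S1 bounds the error of the squeezer uniformly in its depth. Section S2 reduces both echoes to Fourier analysis on a circle. Section S3 proves Results 1 and 2 and Eq. (5), and Sec. S4 adds decoherence. Section S5 proves the converse bounds.

## S1. Twisting and Squeezing near the Pole

We work in the spin-$S$ subspace and write $\vec s=\vec S/S$, $K=S-S_z$, and $\Omega=|S,S\rangle$. For a right-handed frame $(\hat b,\hat e_1,\hat e_2)$, let $S_\pm=S_{\hat e_1}\pm iS_{\hat e_2}$. Acting on eigenstates of $S_{\hat b}$ gives

$$
\mathsf T_{\hat b}(\lambda)^\dagger S_\pm\mathsf T_{\hat b}(\lambda)=e^{\pm i\lambda(S_{\hat b}\mp1/2)/S}S_\pm. \tag{S1}
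$$

The corresponding classical map $\mathsf t_{\hat b,\lambda}$ rotates a unit vector $\vec r$ about $\hat b$ by the angle $\lambda\,\hat b\cdot\vec r$.

We measure distance from the north pole by the norm

$$
E(\psi)=\Big[\tfrac1S\langle\psi|S_x^2+S_y^2+K^2+\tfrac14|\psi\rangle\Big]^{1/2}.
$$

It is invariant under $z$ rotations, and $E(\Omega)\le2$. A rotation by an angle $\vartheta$ changes each spin component by at most $S|\vartheta|$ in operator norm. For a unit vector, it therefore increases each of $\|S_x\psi\|$, $\|S_y\psi\|$, and $\|K\psi\|$ by at most $S|\vartheta|$, and $E(\psi)$ by at most $2\sqrt S|\vartheta|$.

Let $\mathsf g(\lambda)=e^{\operatorname{arsinh}(|\lambda|/2)}$ be the norm of the matrix $\begin{pmatrix}1&\lambda\\0&1\end{pmatrix}$. It satisfies $\mathsf g-1/\mathsf g=|\lambda|$.

**Lemma 1.** *If $\hat b\perp\hat z$, then $E(\mathsf T_{\hat b}(\lambda)\psi)\le\mathsf g(\lambda)E(\psi)$.*

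*Proof.* Take $\hat b=\hat x$ and $\|\psi\|=1$. Set $J_\pm=S_y\mp iK=S_\pm\mp iS$, and let $u_\pm$ be the exponential in Eq. (S1). Then

$$
\mathsf T^\dagger J_\pm\mathsf T=u_\pm J_\pm\pm iS(u_\pm-1),
$$

so $\|J_\pm\mathsf T\psi\|\le\|J_\pm\psi\|+|\lambda|\,\|(S_x\mp\frac12)\psi\|$. Define

$$
p^2=\tfrac12\sum_\pm\|J_\pm\psi\|^2=\langle S_y^2+K^2\rangle,\qquad q^2=\tfrac12\sum_\pm\|(S_x\mp\tfrac12)\psi\|^2=\langle S_x^2\rangle+\tfrac14.
$$

The twist conserves $q$. By Minkowski's inequality, it maps $p$ to at most $p+|\lambda|q$. Since $SE^2=p^2+q^2$, the claim follows. ∎

**Lemma 2.** *Let $W=V^L$ with $L\ge0$, $g\ge1$, $G=g^L$, and $\delta=G/\sqrt S$. For every unit vector $\psi$ and real $u$,*

$$
\big\|e^{iuS_x/(G\sqrt S)}W\psi-We^{iuS_x/\sqrt S}\psi\big\|^2\le4|u|\big(E(\psi)+3|u|\big)^2\delta. \tag{S2}
$$

*The same holds with $(W,S_x)$ replaced by $(\tilde W,S_y)$.*

*Proof.* Let $\phi,\psi$ be unit vectors with $E\le E_0$. Put $\lambda=g-1/g$ and

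$$
m_j=\langle V^j\phi|e^{iuS_x/(g^j\sqrt S)}|V^j\psi\rangle.
$$

For step $j$ and $0\le\ell\le\lambda$, define

$$
\vec v(\ell)=\frac{u}{g^{j-1}\sqrt S}\,\frac{(g-\ell,-1,0)}{\sqrt{1+g^2}},\qquad H(\ell)=\mathsf T_x(\ell)^\dagger\,\vec v(\ell)\cdot\vec S\;\mathsf T_x(\ell).
$$

Let $\phi',\psi'$ be the vectors that enter the $j$th twist. The $z$ rotations in Eq. (2) are chosen so that $\langle\phi'|e^{iH(\ell)}|\psi'\rangle$ equals $m_{j-1}$ at $\ell=0$ and $m_j$ at $\ell=\lambda$.

We have $\partial_\ell v_x=v_y$ and $\frac iN[S_x^2,S_y]=-S_x+\{S_x,K\}/N$. The linear terms in $\partial_\ell H$ therefore cancel:

$$
\partial_\ell H=\frac{v_y}{N}\,\mathsf T_x(\ell)^\dagger\{S_x,K\}\,\mathsf T_x(\ell).
$$

By Duhamel's formula, $\partial_\ell\langle\phi'|e^{iH}|\psi'\rangle$ is $iv_y/N$ times an average of matrix elements of $\{S_x,K\}$. These are taken between copies of $\mathsf T_x(\ell)\phi'$ and $\mathsf T_x(\ell)\psi'$ that have been rotated by at most $|\vec v|\le|u|/\sqrt S$. Lemma 1 and conservation of $S_x$ show that each such vector $\xi$ obeys

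$$
\|S_x\xi\|\le g^{j-1}(E_0+|u|)\sqrt S,\qquad \|K\xi\|\le g^{j}(E_0+|u|)\sqrt S.
$$

Since $|v_y|\le|u|/(g^j\sqrt S)$, it follows that

$$
|m_j-m_{j-1}|\le\lambda\,|u|(E_0+|u|)^2g^{j-1}/\sqrt S.
$$

Summing with $\lambda\sum_{j=1}^Lg^{j-1}=(1+1/g)(G-1)\le2G$ gives

$$
|m_L-m_0|\le2|u|(E_0+|u|)^2\delta.
$$

Now choose $\phi=e^{iuS_x/\sqrt S}\psi$ and $E_0=E(\psi)+2|u|$. Then $m_0=1$, and the left side of Eq. (S2) is $2-2\operatorname{Re}m_L$. The statement for $\tilde W$ follows by a $z$ rotation. ∎

## S2. Reduction to Fourier Analysis on a Circle

Consider a sequence of parameter values with $S\to\infty$. Write $\psi\simeq\psi'$ if $\|\psi-\psi'\|\to0$. Call $\psi$ *localized at* $\vec r$ if $s_j\psi\simeq r_j\psi$ for $j=x,y,z$. A unit vector with $E(\psi)/\sqrt S\to0$ is localized at $\hat z$.

We say that unitaries $X,Y$ and unit vectors $|k\rangle$, $k\in\mathbb Z$, form a *ladder* if $|0\rangle=X\Omega$ and, for each fixed $k$:

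1. $s_x|k\rangle\simeq0$ and $(s_z\mp is_y)|k\rangle\simeq|k\pm1\rangle$.
2. $Y|k\rangle$ is localized at $(\sin k,0,\cos k)$.

**Lemma 3.** *Each of the following choices of $X,Y$ admits a ladder.*

*(a) $X=\mathsf T_x(\sigma/\delta)W$ and $Y=AX^\dagger$, along any sequence with $\sigma\to\infty$ and $\delta\le\sigma^{-4}$. The depth may vary arbitrarily.*

*(b) $X=\mathsf T_x(\sqrt S/\delta')\mathsf T_y(-\delta'\sqrt S)Q^\dagger$ and $Y=(XQ)^\dagger$, for a fixed sorter, along any sequence with $\delta'\to0$ and $\delta'\sqrt S\to\infty$.*

*Proof.* Suppose $\psi$ is localized at $\hat z$ and $\lambda/S\to0$. Equation (S1) gives

$$
\begin{aligned}
s_x\mathsf T_x(\lambda)\psi&\simeq0,&(s_z\mp is_y)\mathsf T_x(\lambda)\psi&\simeq\mathsf T_x(\lambda)e^{\pm i\lambda s_x}\psi,\\
s_y\mathsf T_y(\lambda)\psi&\simeq0,&(s_z\pm is_x)\mathsf T_y(\lambda)\psi&\simeq\mathsf T_y(\lambda)e^{\pm i\lambda s_y}\psi.
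\end{aligned}\tag{S3}
$$

(a) Set $\psi_k=e^{ik\sigma S_x/\sqrt S}\Omega$ and $|k\rangle=X\psi_k$. We have $E(\psi_k)\le2+2|k|\sigma$. By Lemma 1, both $W\psi_k$ and $\tilde W\psi_k$ have $E/\sqrt S=O(\sigma\delta)$, so they are localized at $\hat z$. Also $\sigma/(\delta S)\le\sigma\delta\to0$ because $G\ge1$, so Eq. (S3) applies.

Lemma 2 with $u=\pm\sigma$ has squared error $O(\sigma^3\delta)\to0$. It gives

$$
e^{\pm i(\sigma/\delta)s_x}W\psi_k\simeq W\psi_{k\pm1},
$$

which proves condition 1.

The coherent state $\psi_k$ has $\langle S_y\rangle=S\sin(k\sigma/\sqrt S)$ and $\operatorname{Var}S_y\le S/2$. Hence $S_y\psi_k/(\sigma\sqrt S)\simeq k\psi_k$. Lemma 2 with $u=\pm1/\sigma$ now gives

$$
e^{\pm is_y/(\sigma\delta)}\tilde W\psi_k\simeq\tilde We^{\pm iS_y/(\sigma\sqrt S)}\psi_k\simeq e^{\pm ik}\tilde W\psi_k.
$$

Since $Y|k\rangle=\mathsf T_y(1/(\sigma\delta))\tilde W\psi_k$, condition 2 follows from Eq. (S3).

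(b) Let $\mu=1/(\delta'\sqrt S)\to0$ and set

$$
\psi=\mathsf T_y(-1/\mu)Q^\dagger\Omega,\qquad\psi_k=e^{ik\mu S_x}\psi,\qquad|k\rangle=\mathsf T_x(\mu S)\psi_k.
$$

Lemma 1 gives $E(Q^\dagger\Omega)=O(1)$ and $E(\psi)=O(\delta'\sqrt S)$. Every $\psi_k$ is thus localized at $\hat z$, and Eq. (S3) gives condition 1.

Conservation of $S_y$ gives $\|s_y\psi\|/\mu=O(\delta')$. Therefore

$$
\mu^{-1}s_y\psi_k=e^{ik\mu S_x}\mu^{-1}(s_y\cos k\mu+s_z\sin k\mu)\psi\simeq k\psi_k.
$$

Since $Y|k\rangle=\mathsf T_y(1/\mu)\psi_k$, Eq. (S3) gives condition 2. ∎

In both cases, the output of the protocol is $QYB^\dagger e^{-ixs_{\hat n}}B|0\rangle$. Define

$$
\vec r(\phi)=(0,-\sin\phi,\cos\phi),\qquad\vec\Gamma(\phi)=\mathsf t_{\hat b,\alpha}(\vec r(\phi)).
$$

Let $h_k$ be the $z$ component of the image of $(\sin k,0,\cos k)$ under the classical map of $Q$.

**Lemma 4.** *Consider a ladder with fixed shaper and sorter. Let $F$ be an entire function, and let $F_k$ be the Fourier coefficients of $F(\hat n\cdot\vec\Gamma(\phi))$. Then*

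$$
B^\dagger F(s_{\hat n})B|0\rangle\simeq\sum_kF_k|k\rangle. \tag{S4}
$$

*For each integer $m\ge0$, the vector $\Psi=QYB^\dagger F(s_{\hat n})B|0\rangle$ satisfies*

$$
\langle\Psi|s_z^m|\Psi\rangle\to\sum_k|F_k|^2h_k^m. \tag{S5}
$$

*Proof.* The functions $w(\phi)=\sum_kw_ke^{ik\phi}$ with $\sum_k|w_k|<\infty$ form a Banach algebra. Write $|w\rangle=\sum_kw_k|k\rangle$. Say that a uniformly bounded sequence of operators $O$ has symbol $o$ if $O|w\rangle\simeq|ow\rangle$ for every such $w$.

By condition 1 and dominated convergence, $\vec s$ has symbol $\vec r(\phi)$. Symbols respect sums and products. They also respect entire functions, because the power series converge uniformly in both norms. Equation (S1) then shows that $B^\dagger\vec sB$ has symbol $\vec\Gamma$. This proves Eq. (S4).

The same argument with constant symbols shows that a twist of fixed shear moves a localized vector according to its classical map. Thus $s_zQY|k\rangle\simeq h_kQY|k\rangle$.

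For $k\ne l$, condition 2 makes $Y|k\rangle$ and $Y|l\rangle$ approximate eigenvectors of some spin component with different eigenvalues. Hence $\langle k|l\rangle\to0$. Absolute summability of the $F_k$ now gives Eq. (S5). ∎

We use $F(y)=e^{-ixy}$ with $0\le x\le3$, and $F(y)=y$. Both sides of Eqs. (S4) and (S5) are Lipschitz in $(x,\hat n)$, with constants that do not change along the sequence. The convergence is therefore uniform in $(x,\hat n)$.

## S3. Signal, Sensitivity, and Twisting Time

Fix a tolerance $\eta>0$. We choose, in order, the shaper, a Fourier cutoff $M$, the sorter, and $\sigma$. Below, $O(\eta)$ hides only absolute constants.

### Choice of the shaper

Let $\phi,\vartheta$ be independent uniform angles, and let $\vec r_\infty$ be $\vec r(\phi)$ rotated about $\hat b$ by $\vartheta$. We claim that the law of $\vec\Gamma(\phi)$ converges weakly to that of $\vec r_\infty$ as $\alpha\to\infty$.

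A polynomial in $\vec r_\infty$ is a finite sum $\sum_mp_m(\phi)e^{im\vartheta}$. Its value at $\vec\Gamma(\phi)$ is obtained by setting $\vartheta=\alpha\,\hat b\cdot\vec r(\phi)$. The variable $\hat b\cdot\vec r(\phi)$ has an absolutely continuous law. By the Riemann–Lebesgue lemma, the averages of all terms with $m\ne0$ tend to zero. Polynomials are dense in the continuous functions on the sphere, so the claim follows.

Put $y=\hat n\cdot\vec r_\infty$. At fixed $\vartheta$, the vector $\vec r_\infty$ is uniform on a great circle with normal $\hat m_\vartheta$. Thus $y$ is a cosine with uniform phase and squared amplitude $\varrho^2=1-(\hat n\cdot\hat m_\vartheta)^2$. Since $\hat b\cdot\hat m_\vartheta=1/\sqrt3$,

$$
\mathbb E(\hat n\cdot\hat m_\vartheta)^2=\tfrac13(\hat n\cdot\hat b)^2+\tfrac13\big[1-(\hat n\cdot\hat b)^2\big]=\tfrac13.
$$

For every $\hat n$, the variable $y$ is therefore symmetric, with

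$$
\mathbb Ey^2=\tfrac13,\qquad\mathbb Ey^4=\tfrac38\mathbb E\varrho^4\le\tfrac38\mathbb E\varrho^2=\tfrac14. \tag{S6}
$$

Define $a(x)=\mathbb E\cos xy$. Let $c_k$ and $y_k$ be the Fourier coefficients of $e^{-ix\hat n\cdot\vec\Gamma}$ and $\hat n\cdot\vec\Gamma$. We fix $\alpha$ so large that, for all $\hat n$ and $0\le x\le3$,

$$
|c_0-a(x)|\le\eta,\qquad\Big|\sum_{k\ne0}|y_k|^2-\tfrac13\Big|\le\eta.
$$

Since $\vec\Gamma$ is smooth, we can then fix $M$ so that $\sum_{|k|>M}(|c_k|+|y_k|)\le\eta$ on the same set.

### Choice of the sorter

The number $e^i$ is transcendental by Lindemann's theorem [19]. Hence $\sin1,\dots,\sin M$ are linearly independent over $\mathbb Q$. Kronecker's theorem [20] states that the real multiples of a vector with rationally independent entries are dense in the torus. We can therefore find a real $\zeta$ such that $k+\zeta\sin k$ is as close as desired to $\pi$ modulo $2\pi$ for all $1\le k\le M$. By oddness, the same holds for $-M\le k\le-1$.

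Take $Q=\mathsf T_{\hat c}(\zeta/\sin\beta)$ with $\hat c=(\sin\beta,\cos\beta,0)$. Its classical map rotates $(\sin k,0,\cos k)$ about $\hat c$ by $\zeta\sin k$. As $\beta\to0$, we obtain $h_k\to\cos(k+\zeta\sin k)$. For a suitable $\zeta$ and a small fixed $\beta$,

$$
h_0=1,\qquad h_k\le-1+\eta\quad\text{for }1\le|k|\le M. \tag{S7}
$$

### Proof of Result 1

Lemmas 3(a) and 4 hold along every admissible sequence. Hence, for one sufficiently large $\sigma$, the errors in Eqs. (S4) and (S5), for $m\le2$, are below $\eta$ for all $N\ge2\sigma^8$ and all $D$. Otherwise, a sequence of counterexamples with $\sigma\to\infty$ would contradict the lemmas.

Using Eq. (S7) and $\sum_k|c_k|^2=1$, we obtain

$$
\langle s_z\rangle=2a(x)^2-1+O(\eta),\qquad\langle s_z^2\rangle=1+O(\eta)\qquad(0\le x\le3). \tag{S8}
$$

To control the slope, note that $\partial_x^2\langle s_z\rangle$ is a double commutator with $s_{\hat n}$, so $|\partial_x^2\langle s_z\rangle|\le4$. This bound holds for any input state and readout channel. Also $|\partial_x^2(2a^2-1)|\le8$. A difference quotient with step $\sqrt\eta$ therefore gives

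$$
\partial_x\langle s_z\rangle=4aa'+O(\sqrt\eta)\qquad(0\le x\le2).
$$

On this interval, Eq. (S6) implies

$$
a\ge1-\frac{x^2}6\ge\frac13,\qquad-a'=\mathbb E[y\sin xy]\ge\frac x3\Big(1-\frac{x^2}8\Big).
$$

The limiting variance $4a^2(1-a^2)$ is thus bounded away from zero for $\epsilon\le x\le2$, uniformly in $\hat n$. As $\eta\to0$, the ratio $\Delta\theta^{-2}/N^2$ converges uniformly on this set to

$$
\frac{a'^2}{1-a^2}\ge\frac13\,\frac{(1-x^2/8)^2}{1-x^2/12}\ge\frac13\Big(1-\frac{x^2}6\Big). \tag{S9}
$$

Choosing $\eta$ small enough proves Eq. (3). ∎

### Proof of Result 2

Let $\Psi=U'^\dagger s_{\hat n}U'\Omega$. Since $K\Omega=0$, the echo state has $\langle K^m\rangle=x^2\langle\Psi|K^m|\Psi\rangle+O(x^3)$ for $m=1,2$ at fixed $N$. These moments are analytic in $x$, so

$$
\lim_{\theta\to0}\frac1{\Delta\theta^2}=N^2\,\frac{\langle\Psi|1-s_z|\Psi\rangle^2}{\langle\Psi|(1-s_z)^2|\Psi\rangle}.
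$$

Fix $\delta'$ small and take $N$ large. Lemmas 3(b) and 4, together with Eq. (S7), give

$$
\langle\Psi|(1-s_z)^m|\Psi\rangle=2^m\sum_{k\ne0}|y_k|^2+O(\eta)=\frac{2^m}3+O(\eta).
$$

The limit is therefore $N^2[1/3+O(\eta)]$ for every axis. ∎

### Proof of Eq. (5)

Equation (1) gives $g\le g_*$ and $\sigma/\delta=\max\{g_*,\sigma^5\}$. The total shear of $U$ is at most

$$
(D-1)(g_*-1/g_*)+1+\sigma^5+\alpha=\tau_D\big(\ln(\sigma^2N/2)\big)+1+\sigma^5+\alpha.
$$

Because $\tau_D'\ge1$, the additive constant can be absorbed into the argument. The same estimate applies to $U^\dagger$ and, after enlarging the constant, to $QA$. ∎

### Removing the residual axis dependence

Replace $B$ by $r$ twists whose consecutive axes meet at the magic angle, with $N$-independent shears $\alpha_1\gg\dots\gg\alpha_r\gg1$. Lemma 4 is unchanged.

Apply the Riemann–Lebesgue argument to each twist in turn. The limiting law is symmetric about the last axis. By the addition theorem, its Legendre moments are $P_l(0)P_l(1/\sqrt3)^r$. These tend to zero for every $l\ge1$ as $r$ grows. The law therefore approaches the uniform one, and $a(x)\to\operatorname{sinc}x$.

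The sensitivity derived in Ref. [7] can be written as

$$
\frac1{\Delta\theta^2}=N^2\,\frac{3a^2a'^2}{(1-a^2)(1+3a^2)},\qquad a=\operatorname{sinc}x.
$$

Our value $N^2a'^2/(1-a^2)$ exceeds it by the factor $1+1/(3a^2)\ge4/3$ for $0<x<\pi$.

## S4. Error Bounds for the Noisy Echo

Let $\mathcal L$ be the dissipator. Duhamel's formula and trace-norm contractivity bound the error of any circuit segment by

$$
\int\big\|\mathcal L(|\psi_t\rangle\langle\psi_t|)\big\|_1\,dt,
$$

where $\psi_t$ is the noiseless trajectory. Errors of successive segments add.

The single-particle part contributes at most $2\gamma_sN$ per unit time. By Result 3, its total is at most $6\gamma_s\tau_D(\ln N+C_\epsilon)/\chi$.

In the collective part, the jump operator $S_z$ can be replaced by $K$ without changing $\mathcal L$. For $J\in\{S_x,S_y,K\}$, the corresponding term has trace norm at most

$$
\gamma_c\big(\|J\psi\|^2+\|J^2\psi\|\big)\le2\gamma_cN\sqrt S\,E(\psi).
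$$

Apply $W$ or $\tilde W$ to a unit vector $\psi$. The $j$th twist lasts $(g-1/g)/(\chi N)$, and Lemma 1 bounds $E$ by $g^jE(\psi)$ throughout it. The geometric sum bounds the collective error by

$$
\frac{6\gamma_c\sqrt S}{\chi}(g+1)(G-1)E(\psi)\le6\,\delta\,E(\psi)\,\frac{g_*\gamma_cN}{\chi}. \tag{S10}
$$

The same bound holds for $W^\dagger$ applied to $W\psi$, since that trajectory visits the same states.

For the first squeezer, take $\psi=\Omega$. For the stages $W^\dagger$ and $\tilde W$, the relevant vector is the echo state $U^\dagger R_{\hat n}(\theta)U\Omega$. By Eq. (S4), it lies within $O(\eta)$ of the normalized vector proportional to $\sum_{|k|\le M}c_k\psi_k$. The latter has $E$ bounded by a constant that depends only on $M$ and $\sigma$. By contractivity, substituting it in these two stages costs $O(\eta)$, after which Eq. (S10) applies.

The other six twists have total shear at most $C_\eta g_*$, where $C_\eta$ denotes a constant that depends only on our $N$-independent choices. For them we use the state-independent bound $2\gamma_cN^2$ per unit time.

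Altogether, the output changes in trace norm by at most

$$
O(\eta)+C_\eta\,\frac{g_*\gamma_cN}{\chi}+\frac{6\gamma_s}{\chi}\,\tau_D(\ln N+C_\epsilon).
$$

We have $g_*\le\sigma N^{1/(2D-2)}$. Under Eq. (7) with $c_\epsilon$ small enough, the total is thus $O(\eta)$, and Eq. (S8) remains valid. The argument after Eq. (S8) holds for arbitrary channels on the full $N$-qubit space. Hence Eq. (3) remains valid too. ∎

## S5. Limits on Time, Depth, and Dephasing

We use the Wigner–Yanase skew information [21], which also enters the QFI growth bounds of Ref. [22]. With the Hilbert–Schmidt norm, define

$$
\Lambda_j=[\sqrt\rho,S_j],\qquad\Phi_j=4\|\Lambda_j\|_2^2,\qquad\Phi=\Phi_x+\Phi_y+\Phi_z.
$$

The sum $\Phi$ is rotation invariant. In the eigenbasis of $\rho$, the inequality $(p-p')^2/(p+p')\le2(\sqrt p-\sqrt{p'})^2$ shows that the QFI obeys $\mathcal F_j\le\Phi_j$. Thus $\overline{\mathcal F}\le\Phi/3$. Pure states have $\Phi_j=2\mathcal F_j$, and a coherent state has $\Phi=4N$.

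### Growth under twisting

Take $H=\pm\chi S_z^2$ and work in the Heisenberg picture, where $\rho$ is fixed. Then $\Lambda_z$ is constant, and the Leibniz rule gives

$$
\dot\Lambda_x=\mp\chi\big(\{S_z,\Lambda_y\}+\{S_y,\Lambda_z\}\big),\qquad\dot\Lambda_y=\pm\chi\big(\{S_z,\Lambda_x\}+\{S_x,\Lambda_z\}\big).
$$

Let $d^2=\|\Lambda_x\|_2^2+\|\Lambda_y\|_2^2$. The map $\{S_z,\cdot\}$ is self-adjoint, so its contributions to $\partial_td^2$ cancel. This leaves

$$
\partial_td^2=\pm2\chi\operatorname{Re}\big\langle\{S_x,\Lambda_y\}-\{S_y,\Lambda_x\},\,\Lambda_z\big\rangle.
$$

By Cauchy–Schwarz,

$$
\|S_x\Lambda_y-S_y\Lambda_x\|_2\le\|S_x^2+S_y^2\|^{1/2}d\le(S+\tfrac12)\,d,
$$

and the same holds for multiplication from the right. Hence $|\partial_td^2|\le2\kappa\,d\,\|\Lambda_z\|_2$.

A twist of duration $t$ therefore increases $d$ by at most $\kappa t\|\Lambda_z\|_2$. It follows that

$$
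\Phi(t)\le\mathsf g(\kappa t)^2\,\Phi(0)\le e^{\kappa t}\Phi(0). \tag{S11}
$$

### Proof of Eq. (6)

Move all rotations to the start of the circuit. The last twist conserves the QFI about its own axis. The first $D-1$ twists, of durations $t_j$, must therefore already reach $\Phi\ge2fN^2$. By Eq. (S11) and concavity of $\operatorname{arsinh}$ on the positive axis,

$$
\ln\frac{fN}2\le2\sum_{j=1}^{D-1}\operatorname{arsinh}\frac{\kappa t_j}2\le2(D-1)\operatorname{arsinh}\frac{\kappa T}{2(D-1)}.
$$

Solving for $T$ gives Eq. (6). ∎

### Proof of Eq. (8)

We need a version of Stam's inequality [23]. An analogous bound for the QFI under dephasing appears in Ref. [24].

Let $\rho_\xi=R_j(\xi)\rho R_j(\xi)^\dagger$. Dephasing about axis $j$ for a time $dt$ produces $\bar\rho=\int p(\xi)\rho_\xi\,d\xi$, where $p$ is a centered Gaussian of variance $v=\gamma_c\,dt$.

The affinity $\mathcal A(\rho,\rho')=\operatorname{Tr}\sqrt\rho\sqrt{\rho'}$ is jointly concave on positive matrices [25] and is homogeneous. It also satisfies

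$$
\mathcal A(\rho,\rho_\theta)=1-\Phi_j\theta^2/8+O(\theta^3).
$$

For any real $c$, we can write $\bar\rho_\theta=\int p(\xi-(1-c)\theta)\,\rho_{\xi+c\theta}\,d\xi$. Concavity then gives

$$
\mathcal A(\bar\rho,\bar\rho_\theta)\ge e^{-(1-c)^2\theta^2/(8v)}\,\mathcal A(\rho,\rho_{c\theta}).
$$

Comparing terms of order $\theta^2$ and minimizing over $c$ yields

$$
\Phi_j(\bar\rho)\le\frac{\Phi_j(\rho)}{1+v\,\Phi_j(\rho)}. \tag{S12}
$$

The sum of the other two components of $\Phi$ is convex in $\rho$ [21] and invariant under rotations about $j$. It therefore does not increase.

Now apply the Lie–Trotter formula to the twist and the three dephasing channels. The functions $\Phi_j$ are uniformly continuous on the state space. By Eqs. (S11) and (S12), one Trotter step changes $\Phi$ by at most

$$
\Big(\kappa\Phi-\gamma_c\sum_j\Phi_j^2\Big)dt+o(dt)\le\Big(\kappa\Phi-\frac{\gamma_c}3\Phi^2\Big)dt+o(dt),
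$$

with a remainder that is uniform in the state. In the limit $dt\to0$, $\Phi$ is bounded by the solution of the logistic equation with initial value $4N$:

$$
\frac1{\Phi(T)}\ge\frac{e^{-\kappa T}}{4N}+\frac{\gamma_c}{3\kappa}\big(1-e^{-\kappa T}\big).
$$

Together with $\overline{\mathcal F}\le\Phi/3$, this proves Eq. (8). ∎

### General two-body couplings

Let $H(t)$ contain arbitrary single-qubit terms and pair terms $h_{ij}=\sum_{\mu\nu}J_{ij}^{\mu\nu}\sigma_i^\mu\sigma_j^\nu$ with $\|h_{ij}\|\le J$. Start from a pure product state.

Let $\mathcal M$ be the maximum of $\|[\rho,O]\|_2$ over sums $O=\sum_iO_i$ of Hermitian single-qubit operators with $\|O_i\|\le1$. Initially $\mathcal M^2\le2N$, and at all times $\mathcal F_{\hat n}\le\mathcal M^2/2$.

Local unitaries leave $\mathcal M$ unchanged, so we remove the single-qubit terms by passing to the interaction picture. Then

$$
i[H,O]=\sum_{i\ne j}\sum_{\mu\nu}b_{ij}^{\mu\nu}\sigma_i^\mu\sigma_j^\nu,\qquad|b_{ij}^{\mu\nu}|\le2J.
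$$

The Leibniz rule splits $[\rho,i[H,O]]$ into $6N$ terms. Each is the product of one Pauli operator and a commutator $[\rho,O']$, where $O'$ is a sum of single-qubit operators of norm at most $2\sqrt3J$.

Hence $\mathcal M$ grows at a rate of at most $12\sqrt3\,JN\mathcal M\le21JN\mathcal M$. This gives $\mathcal F_{\hat n}\le Ne^{42JNT}$. Reaching $\mathcal F_{\hat n}\ge fN^2$, even for a single axis, requires

$$
T\ge\frac{\ln(fN)}{42JN}.\qquad ∎
$$
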